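\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,mathtools,enumerate,xcolor,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{{\color{blue}\itshape #1}}
\newcommand{\lR}{\ell_W^{\mathrm{red}}}
\newcommand{\ltr}{\ell_W^{\mathrm{full}}}
\newcommand{\RGS}{\operatorname{RGS}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\OOO}{\mathcal{O}}
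\newcommand{\ttt}{\mathbf{t}}

\begin{document}

\title[Parabolic quasi-Coxeter elements]{A simpler proof of the characterization of\\ parabolic quasi-Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douvropoulos, Lewis, and Morales gave three characterizations of the parabolic quasi-Coxeter elements in a well generated complex reflection group. Their proof rests on several computer searches. We give a simpler proof that can be checked by hand. The equivalence of the three conditions with one another is case-free, and uses only linear algebra and an average over a Hurwitz orbit. Their equivalence with the definition uses two classical consequences of the Shephard--Todd classification. Along the way we reprove Taylor's theorem that subsets of good generating sets generate parabolic subgroups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
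\tableofcontents

\section{Introduction}

A permutation in $\Symm_{n+1}$ with $c$ cycles is a product of $n+1-c$ transpositions, and of no fewer. If the transpositions must also generate $\Symm_{n+1}$, the minimum becomes $n-1+c$, as Hurwitz knew. The two lengths add up to $2n$, twice the rank of the group. In other well generated reflection groups this identity holds only for some elements. Douvropoulos, Lewis, and Morales \cite{DLM2} showed that these are the \emph{parabolic quasi-Coxeter elements}, which were introduced for real groups in \cite{BGRW}. This paper gives a new proof of their main theorem.

\subsection{The characterization}

The terms in the statement are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Thm.~5.10]{DLM2}}]\label{thm:main}
Let $W$ be a well generated complex reflection group of rank $n$. The following conditions on $g\in W$ are equivalent.
\begin{enumerate}[(i)]
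\item $g$ is a parabolic quasi-Coxeter element.
\item $\RGS(W,g)\neq\varnothing$.
\item $g\leq_{\RRR}w$ for some quasi-Coxeter element $w$ of $W$.
\item $\ltr(g)=2n-\lR(g)$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}

In \cite{DLM2}, condition (iv) is studied type by type, first for the identity and then for general $g$. Real groups are handled by a lemma of Lewis and Reiner \cite[Cor.~1.4]{LR}, of which Wegener and Yahiatene found a uniform proof \cite{WY}. The infinite family is handled by the length formulas of \cite{Shi07} and \cite{DLM1}, and the remaining groups by computer calculations with characters.

That proof also quotes two computer-assisted theorems. One, due to Lewis and Wang \cite[Thm.~5.6]{LW}, says that every reduced factorization of a quasi-Coxeter element generates $W$. The other, due to Taylor \cite[Thm.~4.2]{Tay}, says that every subset of a good generating set generates a parabolic subgroup. For exceptional groups, Taylor reads it off from computed tables of all reflection subgroups and their extensions by one reflection. For Weyl groups it also follows from a root lattice argument of Wegener \cite{Weg}.

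\subsection{The new proof}

We replace these ingredients with two averaging arguments.

The first concerns factorizations that attain equality in Scott's inequality \cite{Sco}. We lift the factors to affine reflections and measure how far a braid translates the lifts, on average over a Hurwitz orbit. The full twist has a nonzero average, and this forces two adjacent factors to cancel somewhere in the orbit. The equivalence of (ii), (iii), and (iv) follows, with no case distinctions and no quoted results.

The second proves Taylor's theorem for exceptional groups. A minimal counterexample produces a family of nonzero algebraic integers, and Schur's lemma shows that their average would be too small.

Our proof of (i)$\Leftrightarrow$(ii) is not independent of the classification. It uses two classical facts, stated in \S\ref{sec:classical}: the discriminant of a well generated group is monic, and the parabolic subgroups of the exceptional groups belong to a short list of types. It uses no tables of generating sets, of factorizations, or of non-parabolic subgroups.

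\subsection{Summary}

Section~\ref{sec:prelim} contains the definitions and the results that we quote. We prove (i)$\Leftrightarrow$(ii) in Section~\ref{sec:rgs} and (ii)$\Leftrightarrow$(iii)$\Leftrightarrow$(iv) in Section~\ref{sec:full}. These two sections are independent of each other. Section~\ref{sec:remarks} has some closing remarks.

\section{Reflection groups, factorizations, and parabolic subgroups}\label{sec:prelim}

\subsection{Complex reflection groups}

We refer to \cite{LT} for background. Throughout, $W$ is a finite group generated by unitary reflections of a Hermitian space $V$, and $\RRR$ is its set of reflections. We assume, as we may, that $V^W=0$, so the rank of $W$ is $n=\dim V$. For $g\in W$, put $\Mov(g):=(1-g)V=(V^g)^\perp$. The \defn{root} of $t\in\RRR$ is a unit vector $\alpha_t$ spanning $\Mov(t)$, so that
\begin{equation}\label{eq:reflection}
1-t=\alpha_t\otimes\alpha_t^\vee,\qquad\text{where }\ \alpha_t^\vee(x):=(1-\det t)\langle x,\alpha_t\rangle .
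\end{equation}

Let $S$ be a set or tuple of reflections. We write $\Mov(S)$ for the span of their roots and $\rank(S)$ for its dimension, which is the rank of the group $\langle S\rangle$. We call $S$ \defn{independent} if its roots are linearly independent. Joining two reflections when their roots are not orthogonal makes $S$ into a graph. If this graph is \defn{connected}, then $\langle S\rangle$ acts irreducibly on $\Mov(S)$.

A \defn{good generating set} for $W$ is a set of $n$ reflections that generates $W$. Such a set is independent, and $W$ is \defn{well generated} if it has one.

A \defn{parabolic subgroup} is the pointwise stabilizer of a subspace of $V$, or equivalently the stabilizer of a single vector. By Steinberg's theorem \cite[Thm.~1.5]{Ste}, it is generated by the reflections that it contains. The \defn{parabolic closure} of $S$ is the pointwise stabilizer of $\Mov(S)^\perp$. Thus $\langle S\rangle$ is parabolic if and only if it contains every $r\in\RRR$ with $\alpha_r\in\Mov(S)$.

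\subsection{Reflection factorizations}

A \defn{factorization} of $g$ of length $N$ is a tuple $\ttt=(t_1,\ldots,t_N)\in\RRR^N$ with product $g$. The least possible length is the \defn{reflection length} $\lR(g)$, and factorizations of that length are \defn{reduced}. Since $\Mov(g)\subseteq\Mov(\ttt)$, we have
\begin{equation}\label{eq:length}
\lR(g)\geq\dim\Mov(g).
\end{equation}
A factorization is \defn{full} if its factors generate $W$, and $\ltr(g)$ is the least length of a full factorization of $g$. In the \defn{absolute order}, $g\leq_{\RRR}w$ means that $\lR(g)+\lR(g^{-1}w)=\lR(w)$.

\begin{definition}[\cite{DLM2}]
Let $W$ be well generated, let $g\in W$, and put $k=\lR(g)$. The element $g$ is \defn{parabolic quasi-Coxeter} if the factors of one of its reduced factorizations generate a parabolic subgroup of rank $k$. It is \defn{quasi-Coxeter} if this subgroup is $W$. A \defn{relative generating set} for $g$ is a set of $n-k$ reflections that, together with the factors of some reduced factorization of $g$, generates $W$. These sets form the collection $\RGS(W,g)$.
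\end{definition}

The braid group $\BBB_N$ acts on $N$-tuples of elements of any group by the \defn{Hurwitz action}: the generator $\sigma_i$ replaces the entries $(x_i,x_{i+1})$ with $(x_{i+1},x_{i+1}^{-1}x_ix_{i+1})$. This preserves both the product of the entries and the subgroup that they generate.

\subsection{Two facts from the classification}\label{sec:classical}

By the work of Shephard and Todd \cite{ST}, an irreducible complex reflection group either belongs to the \defn{combinatorial family} of monomial groups $G(m,p,n)$, which includes the symmetric groups and the cyclic groups $C_m$, or is one of the \defn{exceptional} groups $G_4,\ldots,G_{37}$.

Basic invariants $f_1,\ldots,f_n$, listed by increasing degree, give a map $\pi\colon V\to\CC^n$ that identifies $\CC^n$ with $V/W$. The image of the reflecting hyperplanes is a hypersurface $\HHH$, whose reduced equation $\Delta$ is the \defn{discriminant}. The first fact is a consequence of the duality between degrees and codegrees observed by Orlik and Solomon \cite{OS80}.

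\begin{theorem}[{\cite[Thm.~2.4]{Bes15}}]\label{thm:monic}
If $W$ is irreducible and well generated, then $\Delta$ is, up to a scalar, monic of degree $n$ in the last coordinate.
\end{theorem}

The second fact is part of the standard data on exceptional groups.

\begin{theorem}[{\cite{OS82}, \cite[App.~C]{OT}, \cite[App.~D]{LT}}]\label{thm:list}
Let $W$ be exceptional and well generated. Every irreducible parabolic subgroup $P$ with $1\neq P\neq W$ is of a type listed in Table~\ref{table}. If $n\geq4$, then the reflections of $W$ either all have order $2$ or all have order $3$.
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|c|}
\hline
\text{orders of reflections} & P & I(P)\\
\hline
2 & A_k & k+1\\
  & D_k\ (k\geq4) & 4\\
  & G(3,3,k)\ (k\geq3),\ E_6 & 3\\
  & I_2(5) & \sqrt5\\
  & B_2,\ B_3,\ G(4,4,3),\ H_3,\ G_{33},\ E_7 & 2\\
\hline
3 & G_4 & 2\\
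  & C_3,\ G_{25} & \sqrt3\\
\hline
\text{other} & G(3,1,2) & \sqrt3\\
  & C_4 & \sqrt2\\
  & C_5 & \sqrt[4]{5}\\
\hline
\end{array}
\]
\caption{Irreducible proper parabolic subgroups of the exceptional well generated groups. All are well generated. The index $I(P)$ is defined and computed in \S\ref{sec:index}.}
\label{table}
\end{table}

\section{Characterization via relative generating sets}\label{sec:rgs}

In this section $W$ is well generated. We show that its parabolic subgroups are exactly the subgroups generated by subsets of good generating sets.

\begin{proposition}\label{prop:extend}
Every parabolic subgroup of $W$ is generated by a subset of some good generating set.
\end{proposition}

\begin{proposition}[Taylor]\label{prop:taylor}
Every subset $S$ of a good generating set $T$ generates a parabolic subgroup.
\end{proposition}

In a product of reflection groups, the good generating sets are the unions of good generating sets of the factors, and the parabolic subgroups are the products of parabolic subgroups. So we prove both propositions for irreducible $W$.

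\subsection{Extending parabolic subgroups}

The method here is that of Bessis \cite{Bes01,Bes15}, and its use for this purpose is sketched in the second proof of \cite[Prop.~4.5]{DLM2}. We apply the same Zariski--van Kampen argument globally and locally, which removes the need to compute intersection multiplicities.

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Write points of $\CC^n$ as $(y,z)\in\CC^{n-1}\times\CC$. Call $y$ \emph{generic} if $\Delta(y,\cdot)$ has $n$ distinct zeros and the line $\{y\}\times\CC$ misses the images of the pairwise intersections of reflecting hyperplanes. By Theorem~\ref{thm:monic}, and since those images have dimension $n-2$, all $y$ outside a proper algebraic subset are generic.

Let $P$ be the stabilizer of $v\in V$, and let $\pi(v)=(y_0,z_0)$. Take an open ball $B$ centered at $v$ with $wB\cap B=\varnothing$ for all $w\notin P$. Choose a small $\varepsilon>0$ and then a small open ball $U$ around $y_0$, so that
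\[
\Omega_0:=U\times\{|z-z_0|<\varepsilon\}\subseteq\pi(B)
\]
and $\Delta(y,z)\neq0$ whenever $y\in U$ and $\varepsilon/2\leq|z-z_0|\leq\varepsilon$. Fix a generic $y_1\in U$, and put $L=\{y_1\}\times\CC$.

We claim that for both $\Omega=\CC^n$ and $\Omega=\Omega_0$, the map
\begin{equation}\label{eq:zariski}
\pi_1\big((L\cap\Omega)\smallsetminus\HHH\big)\longrightarrow\pi_1(\Omega\smallsetminus\HHH)
\end{equation}
is surjective. In each case, the projection of $\Omega\smallsetminus\HHH$ to the $y$-coordinates has a contractible base and a continuous section. For $\CC^n$, take $z$ to be $1$ plus the sum of the absolute values of the coefficients of $\Delta(y,\cdot)$; for $\Omega_0$, take $z=z_0+\varepsilon/2$. Every loop can be moved to lie over the generic points. Over these, the projection is a fiber bundle with a section, so the fundamental group there is generated by loops in one fiber and loops in the section. The latter are null-homotopic in $\Omega\smallsetminus\HHH$, which proves the claim.

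By Steinberg's theorem, $\pi$ restricts to a connected Galois covering of $\CC^n\smallsetminus\HHH$ with group $W$. The open set $B\cap\pi^{-1}(\Omega_0)$ is connected, because its quotient by $P$ is $\Omega_0$ and $P$ fixes its point $v$. Removing the hyperplanes from it leaves a connected Galois covering of $\Omega_0\smallsetminus\HHH$ with group $P$. Choose a base point in $(L\cap\Omega_0)\smallsetminus\HHH$ and lift it to $B$. Then the monodromy maps $\pi_1(\CC^n\smallsetminus\HHH)$ onto $W$ and $\pi_1(\Omega_0\smallsetminus\HHH)$ onto $P$.

Take free generators of $\pi_1(L\smallsetminus\HHH)$, one encircling each of the $n$ punctures, so that those for the punctures in $\Omega_0$ generate $\pi_1((L\cap\Omega_0)\smallsetminus\HHH)$. The monodromy of each generator fixes a point that lies on exactly one reflecting hyperplane, so it is a reflection or the identity. By \eqref{eq:zariski}, these $n$ elements generate $W$ and some of them generate $P$. As $W$ has rank $n$, they form a good generating set.
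\end{proof}

\subsection{The combinatorial family}

Here we use the usual graph of a set of monomial reflections, as in \cite{Shi05,Tay}.

\begin{proof}[Proof of Proposition~\ref{prop:taylor} for monomial groups]
Take the coordinates as vertices. Draw each element of $T$ as an edge if it exchanges two coordinates, and as a loop if it is diagonal. The graph is connected, because $W$ permutes the coordinates transitively. Extend a maximal forest in $S$ to a spanning tree in $T$, and rescale the coordinates so that the edges of the tree are permutation matrices.

If $W$ is a symmetric group, then $T$ is this tree. Otherwise $T$ has exactly one more element $t$, and we let $q$ be the order of the group generated by its nonzero entries. For a set $J$ of coordinates containing the ends of $t$, the group $\langle\Symm_J,t\rangle$ is $G(q,1,\#J)$ if $t$ is a loop and $G(q,q,\#J)$ if it is not. This applies in particular to $W$ itself. Hence $\langle\Symm_J,t\rangle$ consists of all elements of $W$ that fix the basis vectors outside $J$.

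Now $\langle S\rangle$ is the product of the groups $\Symm_J$ over the components $J$ of the forest, except that if $t\in S$, the component containing the ends of $t$ contributes $\langle\Symm_J,t\rangle$. This is the stabilizer of any vector that is $0$ on that special component and takes distinct positive constant values on the others.
\end{proof}

\subsection{Cartan determinants}\label{sec:index}

For an independent set $S$ of reflections, define the \defn{Cartan determinant}
\[
\kappa(S):=\det\big(\alpha_s^\vee(\alpha_t)\big)_{s,t\in S},\qquad \kappa(\varnothing):=1 .
\]
It equals the Gram determinant of the roots times $\prod_{t\in S}(1-\det t)$. Hence it is nonzero, it is multiplicative over the connected components of $S$, and
\begin{equation}\label{eq:step}
\kappa(S\cup\{r\})=\kappa(S)\cdot(1-\det r)\cdot\dist\big(\alpha_r,\Mov(S)\big)^2
\end{equation}
for $\alpha_r\notin\Mov(S)$. The next lemma plays the role of the root lattice arguments in \cite{BW,Weg,BCM}.

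\begin{lemma}\label{lem:divide}
Let $S$ be a subset of a good generating set of $W$, and let $S'\subseteq\RRR$ be independent with $\Mov(S')=\Mov(S)$. Then $\kappa(S')/\kappa(S)$ is an algebraic integer.
\end{lemma}

\begin{proof}
Let the good generating set be $\{t_1,\ldots,t_n\}$, with $S=\{t_1,\ldots,t_k\}$. Put $M=\Mov(S)$, $\alpha_i=\alpha_{t_i}$, and $a_{ij}=\alpha_i^\vee(\alpha_j)$. Give a walk $i_0,i_1,\ldots,i_m$ the weight $a_{i_0i_1}\cdots a_{i_{m-1}i_m}$. The weight of a closed walk of positive length is the trace of $(1-t_{i_1})\cdots(1-t_{i_m})$. This is an integer combination of character values, so it is an algebraic integer.

Write $w\in W$ as a product of the $t_i$ and expand using \eqref{eq:reflection}. This gives
\[
1-w=\sum_{i,j}c_{ij}\,\alpha_i\otimes\alpha_j^\vee,
\]
where $c_{ij}$ is an integer combination of weights of walks from $i$ to $j$. Suppose that $\Mov(w)\subseteq M$. Then $1-w$ maps into $M$ and vanishes on $M^\perp$. Since the $\alpha_i$ and the $\alpha_j^\vee$ are bases of $V$ and $V^*$, we have $c_{ij}=0$ unless $i,j\leq k$. Therefore
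\[
\det\big((1-w)|_M\big)=\det(c_{ij})_{i,j\leq k}\cdot\kappa(S).
\]
Expand $\det(c_{ij})$ over permutations and split each permutation into cycles. The result is an integer combination of products of weights of closed walks, so it is an algebraic integer.

For $w=t_1\cdots t_k$ the matrix $(c_{ij})_{i,j\leq k}$ is unitriangular. This gives the classical formula (compare \cite{Cox})
\begin{equation}\label{eq:coxeter}
\kappa(S)=\det\big((1-t_1\cdots t_k)|_M\big),
\end{equation}
whose derivation uses only that $S$ is independent. It therefore applies to $S'$ as well, and the lemma follows by taking $w$ to be the product of the elements of $S'$.
\end{proof}

For an algebraic number $x$, let $\nu(x)$ be the geometric mean of the absolute values of its Galois conjugates. The function $\nu$ is multiplicative, and it is at least $1$ on nonzero algebraic integers. Define the \defn{index} of an independent set $S$ by
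\[
I(S):=\nu(\kappa(S)).
\]
By Lemma~\ref{lem:divide}, all good generating sets of a well generated group $P$ have the same index, which we denote $I(P)$. For a Weyl group it is the connection index. More generally, let $S$ be a subset of a good generating set of $W$, and suppose that its parabolic closure $P$ is well generated. Comparing $S$ with a good generating set of $P$, by the lemma in $W$ and by the lemma in $P$, gives
\begin{equation}\label{eq:sameindex}
I(S)=I(P).
\end{equation}

The last column of Table~\ref{table} comes from the standard generators (see \cite{Coh,LT}), as follows.
\begin{itemize}
\item For $A_k$, $E_6$, $E_7$, and $H_3$, the Cartan determinants are $k+1$, $3$, $2$, and $3-\sqrt5$.
\item Let $\zeta=e^{2\pi i/m}$. By \eqref{eq:coxeter}, $\kappa=1-\zeta$ for $G(m,1,k)$ and $\kappa=(1-\zeta)(1-\zeta^{-1})$ for $G(m,m,k)$. For $m=2,3,4,5$ we have $\nu(1-\zeta)=2,\sqrt3,\sqrt2,\sqrt[4]{5}$.
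\item The generators of $G_4$ and $G_{25}$ have order $3$ and form a path, with $|\langle\alpha_s,\alpha_t\rangle|^2=1/3$ for neighbors. The Gram determinants are $2/3$ and $1/3$.
\item The group $G_{33}$ is generated in $\CC^6$ by $G(3,3,4)$ and the reflection of order $2$ with root $(1,\ldots,1)/\sqrt6$. By \eqref{eq:step}, $\kappa=3\cdot2\cdot\frac13=2$.
\end{itemize}

\subsection{The exceptional groups}

The main step is an inequality that holds for a minimal counterexample in any type.

\begin{lemma}\label{lem:average}
Let $S$ be a subset of a good generating set of $W$, and suppose that every proper subset of $S$ generates a parabolic subgroup. Let $r\in\RRR$ satisfy $\alpha_r\in\Mov(S)$ and $r\notin\langle S\rangle$. Then for every connected component $S_1$ of $S$ and every $t\in S_1$,
\[
\#S_1\cdot I(S_1)\leq\nu(1-\det r)\cdot I(S_1\smallsetminus\{t\}).
\]
The inequality is strict if $S_1\neq S$.
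\end{lemma}

\begin{proof}
Put $H=\langle S_1\rangle$ and $H'=\langle S_1\smallsetminus\{t\}\rangle$. Let $\omega\in\Mov(S_1)$ be a unit vector orthogonal to $\Mov(S_1\smallsetminus\{t\})$. Then $\Mov(S)$ is the orthogonal sum of $\Mov(S\smallsetminus\{t\})$ and $\CC\omega$. For $h\in H$, put $x_h=|\langle h\alpha_r,\omega\rangle|^2$.

The reflection $hrh^{-1}$ is not in $\langle S\rangle$, so it is not in the parabolic subgroup $\langle S\smallsetminus\{t\}\rangle$. Hence $x_h\neq0$. Replacing $t$ with $hrh^{-1}$ therefore turns $S$ into an independent set with the same span, whose index is at least $I(S)$ by Lemma~\ref{lem:divide}. Using \eqref{eq:step} and canceling the contributions of the other components of $S$, we get
\begin{equation}\label{eq:lower}
\nu(x_h)\geq\frac{I(S_1)}{\nu(1-\det r)\cdot I(S_1\smallsetminus\{t\})}\qquad\text{for all }h\in H.
\end{equation}
On the other hand, $H$ acts irreducibly on $\Mov(S_1)$. By Schur's lemma, the average of the $x_h$ is $y/\#S_1$, where $y$ is the squared length of the projection of $\alpha_r$ to $\Mov(S_1)$.

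All Galois conjugates of $x_h$ and $y$ lie in $[0,1]$. To see this, put $e_G=\frac1{\#G}\sum_{w\in G}w$ for a subgroup $G\leq W$, and note that
\[
x_h=\tr\big((1-e_{\langle hrh^{-1}\rangle})(e_{H'}-e_H)\big),\qquad
y=\tr\big((1-e_{\langle r\rangle})(1-e_H)\big).
\]
A Galois automorphism replaces the trace on $V$ with the trace on another unitary representation of $W$. There, both factors in each product are still orthogonal projections, and the first still has rank one.

The geometric mean is a concave function of nonnegative variables, so
\[
\min_h\nu(x_h)\leq\nu\Big(\frac1{\#H}\sum_{h\in H}x_h\Big)=\frac{\nu(y)}{\#S_1}\leq\frac1{\#S_1}.
\]
Together with \eqref{eq:lower}, this is the required inequality. If $S_1\neq S$, then $H$ is parabolic and does not contain $r$. In that case $y<1$, and so $\nu(y)<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:taylor} for exceptional groups]
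Among all subsets of all good generating sets of $W$, let $S$ be a counterexample of least size $k$. Then $0<k<n$. The parabolic closure $P$ of $S$ is irreducible, since otherwise minimality would show that the part of $S$ in each factor generates that factor. So $P$ is in Table~\ref{table}, and $I(S)=I(P)$ by \eqref{eq:sameindex}.

\smallskip
\emph{Step 1: $k\geq3$.} If $k=1$, then $\langle S\rangle\neq P$ forces $P=C_4$ and $I(S)=2\neq\sqrt2$. If $k=2$, then $P$ is one of $A_2$, $B_2$, $I_2(5)$, $G(3,1,2)$, and $G_4\cong\mathrm{SL}_2(\mathbb{F}_3)$. In these five groups, two reflections with different hyperplanes generate the whole group, except when they generate $A_1\times A_1<B_2$ or one of $C_3\times C_3,\ A_2<G(3,1,2)$. In the first case $I(S)=4\neq2$, and in the other two $I(S)=3\neq\sqrt3$.

\smallskip
\emph{Step 2: $S$ is connected, $I(S)=2$, and every connected $(k-1)$-subset of $S$ generates a group of type $A_{k-1}$.} By Step~1 we have $n\geq4$, so all reflections of $W$ have the same order. Put $\eta=2$ if this order is $2$, and $\eta=\sqrt3$ if it is $3$. Then $\nu(1-\det r)=\eta$ for every $r\in\RRR$. Table~\ref{table} shows that every irreducible parabolic subgroup $Q$ with $1\neq Q\neq W$ satisfies
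\[
\eta\leq I(Q)\leq\rank(Q)+1,
\]
with equality on the right only in type $A$.

Let $S_1$ be a component of $S$, and let $t\in S_1$ be any element such that $S_1\smallsetminus\{t\}$ is connected or empty. (A leaf of a spanning tree is one such element.) Since $\langle S\rangle$ is not parabolic, Lemma~\ref{lem:average} applies. Combined with \eqref{eq:sameindex} and the bounds above, it gives
\[
\eta\cdot\#S_1\leq\#S_1\cdot I(S_1)\leq\eta\cdot I(S_1\smallsetminus\{t\})\leq\eta\cdot\#S_1 .
\]
So equality holds throughout. Hence $S_1=S$, $I(S)=\eta$, and the parabolic subgroup $\langle S\smallsetminus\{t\}\rangle$ has type $A_{k-1}$. In particular $\eta=2$.

\smallskip
\emph{Step 3: a contradiction.} Any good generating set of $\langle S\rangle$ can replace $S$ inside a good generating set of $W$, so Step~2 applies to each of them.

Choose $t$ as above, and identify $\langle S\smallsetminus\{t\}\rangle$ with $\Symm_k$ acting on the sum-zero vectors of $\CC^k$. Let $(\lambda_1,\ldots,\lambda_k)$ be the projection of $\sqrt2\,\alpha_t$ to this space. For a nonempty $J\subseteq[k]:=\{1,\ldots,k\}$, let $S_J$ consist of $t$ and a good generating set of $\Symm_J$. The latter has Cartan determinant $\#J$, so \eqref{eq:step} gives
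\[
\kappa(S_J)=\#J\cdot\Big(2-\frac{\Sigma_J}{\#J}\Big)=2\,\#J-\Sigma_J,
\qquad\text{where }\ \Sigma_J:=\sum_{a<b\text{ in }J}|\lambda_a-\lambda_b|^2 .
\]
Suppose that $\#J=k-1$. Then $S_J$ is a $(k-1)$-subset of a good generating set of $\langle S\rangle$. If $\Sigma_J\neq0$, then $S_J$ is connected, so $\kappa(S_J)=k$ by Step~2. Thus $\Sigma_J$ is either $0$ or $k-2$. The sum of $\Sigma_J$ over the $k$ such sets $J$ is $(k-2)\Sigma_{[k]}$, so $\Sigma_{[k]}$ is an integer not exceeding $k$. Consequently $\kappa(S)=2k-\Sigma_{[k]}$ is an integer that is at least $k\geq3$. This contradicts $I(S)=2$.
\end{proof}

\subsection{The first characterization}

\begin{theorem}\label{thm:first}
Conditions (i) and (ii) of Theorem~\ref{thm:main} are equivalent.
\end{theorem}

\begin{proof}
Let $k=\lR(g)$. Suppose that a reduced factorization of $g$ generates a parabolic subgroup $P$ of rank $k$. By Proposition~\ref{prop:extend}, some $k$ elements of a good generating set generate $P$. The other $n-k$ elements form a relative generating set for $g$.

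Conversely, if $\RGS(W,g)\neq\varnothing$, then the $k$ factors of some reduced factorization of $g$ form a subset of a good generating set. By Proposition~\ref{prop:taylor}, they generate a parabolic subgroup, which has rank $k$.
\end{proof}

\section{Characterization via full factorizations}\label{sec:full}

\subsection{Affine lifts and Scott's inequality}

A \defn{lift} of a reflection $t$ is an affine map $x\mapsto tx+a$ with $a\in\Mov(t)$. Equivalently, it is an affine map with linear part $t$ that has a fixed point. Its fixed points form a translate of the hyperplane $V^t$. A lift of a factorization is a tuple of lifts of its factors. The following lemma is a special case of Scott's inequality \cite{Sco}, and its proof is Scott's argument expressed in terms of lifts.

\begin{lemma}\label{lem:scott}
A factorization $\ttt$ of $g$ of length $N$ satisfies $N\geq2\rank(\ttt)-\dim\Mov(g)$. In particular, every independent factorization is reduced.
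\end{lemma}

\begin{proof}
Replace $V$ with $\Mov(\ttt)$. The lifts of $\ttt$ are parametrized by their translation parts $(a_1,\ldots,a_N)$, which form the $N$-dimensional space $E=\bigoplus_i\Mov(t_i)$. Define linear maps
\[
V\xrightarrow{\ \delta\ }E\xrightarrow{\ \partial\ }V,\qquad
\delta(v)=\big((1-t_i)v\big)_i,\qquad
\partial(a)=\sum_i t_1\cdots t_{i-1}a_i .
\]
The product of the lift $a$ is the map $x\mapsto gx+\partial(a)$. Conjugating its entries by the translation $x\mapsto x+v$ gives the lift $a+\delta(v)$.

The map $\delta$ is injective, because the roots span $V$. The map $\partial$ is surjective, because $t_1\cdots t_{i-1}a_i\equiv a_i$ modulo the span of the first $i-1$ roots. A telescoping sum gives $\partial\delta=1-g$. Hence
\begin{equation}\label{eq:kernel}
\delta(V^g)\subseteq\ker\partial .
\end{equation}
The two sides have dimensions $\rank(\ttt)-\dim\Mov(g)$ and $N-\rank(\ttt)$, which proves the inequality. If $\ttt$ is independent, the inequality says that $\dim\Mov(g)\geq N$, so $\ttt$ is reduced by \eqref{eq:length}.
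\end{proof}

We call $\ttt$ \defn{tight} if equality holds in Lemma~\ref{lem:scott}, or equivalently in \eqref{eq:kernel}.

\subsection{Interaction with the Hurwitz action}

The homomorphism $\phi$ in the next proof is a form of the transfer. The idea of testing a finite Hurwitz orbit against the full twist appears in Michel's work on Euclidean reflections \cite{Mic}.

\begin{lemma}\label{lem:cancel}
Let $\ttt$ be a tight factorization of $g$ of length $N>\rank(\ttt)$. Then some tuple in the Hurwitz orbit of $\ttt$ has two adjacent entries that are inverse to each other.
\end{lemma}

\begin{proof}
Again replace $V$ with $\Mov(\ttt)$. Tightness gives $\dim V^g=N-\rank(\ttt)>0$. Choose a nonzero $u\in V^g$ and put $\tilde g(x)=gx+u$. Let $\OOO$ be the Hurwitz orbit of $\ttt$. It is finite, and all its members are tight and have the same span. Let $\widetilde\OOO$ be the set of all lifts of members of $\OOO$ that have product $\tilde g$.

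The braid group acts on $\widetilde\OOO$, compatibly with the projection to $\OOO$. Translations by vectors of $V^g$ commute with $\tilde g$, so they act on $\widetilde\OOO$ by conjugation. The two actions commute. The fiber over a member of $\OOO$ is $\partial^{-1}(u)$, a coset of $\ker\partial=\delta(V^g)$, so $V^g$ acts simply transitively on each fiber. Choosing a base point in each fiber therefore gives a function $F\colon\widetilde\OOO\to V^g$ that increases by $v$ under the translation by $v$.

For $b\in\BBB_N$, the difference $F(b\,\tilde{\mathbf s})-F(\tilde{\mathbf s})$ depends only on the image $\mathbf s\in\OOO$ of $\tilde{\mathbf s}$. So we may define
\[
\phi(b):=\frac1{\#\OOO}\sum_{\mathbf s\in\OOO}\big(F(b\,\tilde{\mathbf s})-F(\tilde{\mathbf s})\big)\in V^g .
\]
Because braids permute $\OOO$, we have $\phi(bb')=\phi(b)+\phi(b')$.

The braid $\rho=\sigma_{N-1}\cdots\sigma_1$ sends $(x_1,\ldots,x_N)\in\widetilde\OOO$ to $(x_2,\ldots,x_N,\tilde g^{-1}x_1\tilde g)$. Thus the full twist $\rho^N$ conjugates every entry by $\tilde g^{-1}$. If $g$ has order $d$, then $\tilde g^{-d}$ is the translation by $-du$, and so
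\[
\phi(\rho^{Nd})=-du\neq0 .
\]
It follows that $\phi(\sigma_i)\neq0$ for some $i$.

Suppose that in every $\mathbf s\in\OOO$ the entries $s_i$ and $s_{i+1}$ have different hyperplanes. Then in every $\tilde{\mathbf s}\in\widetilde\OOO$ the entries in positions $i$ and $i+1$ have a common fixed point, and the entries in these positions still fix that point after $\sigma_i$ is applied. An affine map that fixes a given point is determined by its linear part. So if $p\geq1$ is such that $\sigma_i^p$ acts trivially on $\OOO$, then $\sigma_i^p$ acts trivially on $\widetilde\OOO$. This gives $p\,\phi(\sigma_i)=0$, a contradiction.

Hence $s_i$ and $s_{i+1}$ have the same hyperplane for some $\mathbf s\in\OOO$. If their product were not the identity, it would be a reflection with that hyperplane. Merging the two entries would then give a factorization of $g$ of the same rank and of length $N-1$, contrary to Lemma~\ref{lem:scott}.
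\end{proof}

This extends the lemma of Lewis and Reiner \cite[Cor.~1.4]{LR} to tight factorizations in all complex reflection groups.

\begin{proposition}\label{prop:normal}
The Hurwitz orbit of a tight factorization $\ttt$ of $g$ contains a tuple
\[
(s_1,\ldots,s_k,\ r_1,r_1^{-1},\ \ldots,\ r_m,r_m^{-1})
\]
in which $(s_1,\ldots,s_k)$ is a reduced factorization of $g$.
\end{proposition}

\begin{proof}
We use induction on the length $N$. If $N=\rank(\ttt)$, then $\ttt$ is reduced by Lemma~\ref{lem:scott}. Otherwise Lemma~\ref{lem:cancel} provides an adjacent pair $(r,r^{-1})$. Two Hurwitz moves turn $(r,r^{-1},s)$ into $(s,s^{-1}rs,s^{-1}r^{-1}s)$, so we may assume that the pair comes last. The first $N-2$ entries form a factorization of $g$ of rank at least $\rank(\ttt)-1$. By Lemma~\ref{lem:scott}, it has exactly this rank and is tight. The induction hypothesis applies to it.
\end{proof}

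\subsection{The second and third characterizations}

\begin{theorem}\label{thm:second}
Conditions (ii), (iii), and (iv) of Theorem~\ref{thm:main} are equivalent.
\end{theorem}

\begin{proof}
Let $k=\lR(g)$. A full factorization has rank $n$, so Lemma~\ref{lem:scott} and \eqref{eq:length} give
\begin{equation}\label{eq:chain}
\ltr(g)\geq2n-\dim\Mov(g)\geq2n-k .
\end{equation}

(ii)$\Rightarrow$(iii). Let $\{t_1,\ldots,t_n\}$ be a good generating set with $g=t_1\cdots t_k$, and put $w=t_1\cdots t_n$. The factorizations $(t_1,\ldots,t_n)$ of $w$ and $(t_{k+1},\ldots,t_n)$ of $g^{-1}w$ are independent, and hence reduced. So $w$ is quasi-Coxeter and $g\leq_{\RRR}w$.

(iii)$\Rightarrow$(iv). The element $w$ has a full factorization of length $n$, and $w^{-1}g$ has a factorization of length $n-k$. Their concatenation is a full factorization of $g$ of length $2n-k$. By \eqref{eq:chain}, there is no shorter one.

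(iv)$\Rightarrow$(ii). Equality holds throughout \eqref{eq:chain}, so a full factorization of $g$ of length $2n-k$ is tight. Bring it to the form in Proposition~\ref{prop:normal}, where $m=n-k$. It is still full, so $\{r_1,\ldots,r_{n-k}\}\in\RGS(W,g)$.
\end{proof}

Theorems~\ref{thm:first} and~\ref{thm:second} together prove Theorem~\ref{thm:main}.

\section{Further remarks}\label{sec:remarks}

\subsection{Arbitrary complex reflection groups}

Lemma~\ref{lem:scott} and Proposition~\ref{prop:normal} do not assume that $W$ is well generated. For $g=1$, they give a case-free proof that $\ltr(1)\geq2n$ in every complex reflection group of rank $n$, with equality exactly when the group is well generated. Tightness cannot be omitted from Proposition~\ref{prop:normal}: if $t$ has order $3$, then $(t,t,t)$ is a factorization of the identity of odd length.

\subsection{The remaining use of the classification}

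Lemmas~\ref{lem:divide} and~\ref{lem:average} are case-free, but the index alone does not decide whether a set of reflections generates. For example, the dihedral groups $I_2(15)<I_2(30)$ both have index $1$. This is why we treated the combinatorial family separately. The proof of Theorem~\ref{thm:monic} in \cite{Bes15} also depends on an inspection of the degrees and codegrees.

\begin{question}
Can Propositions~\ref{prop:extend} and~\ref{prop:taylor} be proved directly from the definition of a well generated group? This would make the whole proof of Theorem~\ref{thm:main} case-free.
\end{question}

\end{document}
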